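\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\clq}{\mathrm{clique}}

\begin{document}

\title{A Dichotomy under Promises for Clique-Guarded Strict NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clique-Guarded Strict NP (CGSNP) describes colourings of the tuples of a finite structure subject to finitely many conditions on its cliques. Negation and inequality may be used freely. We prove that every CGSNP problem is in P or NP-hard on every class of inputs that is closed under substructures, deletion of guards, and duplication of elements. This covers all classes closed under inverse homomorphisms and all strong amalgamation classes expanded by arbitrary guards. The class need not be finitely bounded or have a Ramsey expansion. One algorithm, depending only on the sentence, solves all tractable cases, and a single input on which it errs yields NP-hardness.

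As a secondary contribution, we draw consequences for the Bodirsky--Pinsker conjecture. In particular, adding clique-guarded colouring constraints to a tractable CSP, with any template whatsoever, never produces an NP-intermediate problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the complexity of problems of the following kind.
\begin{center}
\parbox{0.82\textwidth}{\it Given a finite structure that is promised to come from a class $\CC$, can its tuples be coloured so that no clique shows one of finitely many forbidden patterns?}
\end{center}
We show that three closure properties of $\CC$ suffice to exclude intermediate complexity.

\subsection{A brief history of colouring dichotomies}

Feder and Vardi~\cite{FV} looked for large fragments of Strict NP (SNP) in which every problem is in P or NP-complete. Their candidate MMSNP, which colours vertices, has such a dichotomy by the theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} on finite-domain constraint satisfaction problems (CSPs); see also~\cite{BMM}. Its extension GMSNP, which colours tuples, goes back to Madelaine~\cite{Madelaine} and to Bienvenu, ten Cate, Lutz, and Wolter~\cite{OBDA}, who asked for a dichotomy. By~\cite{ASNP}, this question falls under the conjecture of Bodirsky and Pinsker~\cite{BPP} that CSPs of reducts of finitely bounded homogeneous structures are in P or NP-complete.

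Barsukov, Pinsker, and Rydval~\cite{Golden} used Ramsey expansions of the templates of GMSNP to decide containment and first-order rewritability. Barsukov, Mottet, and Perinti~\cite{BMP} classified a family of edge-colouring problems. Barsukov, Feller, Hadek, and Perinti~\cite{Cut} then proved the dichotomy for all edge-colouring problems on graphs whose forbidden patterns are cliques.

The usual route to such results starts from a Ramsey expansion of the whole template. That route is not always available: Bodirsky, Hubi\v{c}ka, and Kone\v{c}n\'y~\cite{BHK} recently found a finitely bounded strong amalgamation class with no precompact Ramsey expansion. Colouring problems on such a class are therefore a natural place to look for intermediate complexity. We show that none occurs there when the constraints are clique-guarded.

\subsection{The logic CGSNP}

Fix a finite relational signature $\tau$ and a set $\gamma\subseteq\tau$ of \emph{guard} symbols. Two distinct elements of a $\tau$-structure are \emph{adjacent} if they occur together in a tuple of a $\gamma$-relation. A \emph{clique} is a non-empty set of pairwise adjacent elements. Let $\clq(\bar x)$ say that the entries of $\bar x$ form a clique; such guards are due to Gr\"adel~\cite{Graedel}. A \emph{CGSNP sentence} has the form
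\[
\Phi\;=\;\exists X_1,\dots,X_n\ \bigwedge\nolimits_{i}\ \forall \bar x_i\,\bigl(\clq(\bar x_i)\Rightarrow\psi_i(\bar x_i)\bigr),
\]
where each $\psi_i$ is an arbitrary quantifier-free formula over $\tau$, equality, and $\sigma=\{X_1,\dots,X_n\}$.

Every finite-domain CSP has this form, and so do the problems of~\cite{Cut}. The symbols outside $\gamma$ can carry further structure without creating cliques. For example, take $\tau=\{E,<\}$ and $\gamma=\{E\}$. Then one can ask for an edge-colouring of an ordered graph in which each triangle $x<y<z$ receives a colour triple from a given list.

The guards cannot be omitted. Without them, already edge-colouring problems with forbidden induced subgraphs represent all of NP~\cite[Theorem~4.1]{KN}.

\subsection{Promises}

An isomorphism-closed class $\CC$ of finite $\tau$-structures is a \emph{duplication class} if the following hold.
\begin{enumerate}
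\item[(D1)] $\CC$ is closed under substructures.
\item[(D2)] $\CC$ is closed under deleting tuples from $\gamma$-relations.
\item[(D3)] For all $\str X\in\CC$ and $v\in X$, some one-point extension $\str X'\in\CC$ of $\str X$, with new element $v'$, is such that replacing $v$ by $v'$ is an embedding of $\str X$ into $\str X'$.
\end{enumerate}
There are two main sources of examples.
\begin{itemize}
\item Every class closed under inverse homomorphisms is a duplication class. This includes $\CSP(\str D)$ for every structure $\str D$.
\item If $\mathcal K$ is a strong amalgamation class in the signature $\tau\setminus\gamma$, then the $\tau$-structures whose reduct lies in $\mathcal K$ form a duplication class. For $\mathcal K$ one may take linear orders, permutations, partial orders, leaf structures of trees, or the class from~\cite{BHK}.
\end{itemize}
We say that $\Phi$ is \emph{in P on $\CC$} if a polynomial-time algorithm decides $\Phi$ correctly on all members of $\CC$. It is \emph{NP-hard on $\CC$} if an NP-complete problem has a polynomial-time many-one reduction to $\Phi$ all of whose outputs lie in $\CC$. Membership in $\CC$ need not be decidable.

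\subsection{Primary contribution}

\begin{theorem}\label{thm:main}
For every CGSNP sentence $\Phi$ there is a polynomial-time algorithm $\mathsf A_\Phi$ with the following properties.
\begin{enumerate}
\item $\mathsf A_\Phi$ accepts every finite model of $\Phi$.
\item If $\mathsf A_\Phi$ accepts a structure $\str X$ with $\str X\not\models\Phi$, then $\Phi$ is NP-hard on every duplication class containing $\str X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dich}
On every duplication class, every CGSNP sentence is in P or NP-hard.
\end{corollary}

The proof uses no template for $\CC$. Instead, each input $\str X$ serves as its own finite template, with one sort for each small clique. The algorithm tests all possible Siggers operations on these sorts at once, so it can err only if $\str X$ has no Siggers polymorphism.

The main work is to turn this one finite fact into hardness. The finite-domain reduction cannot be copied. It needs many independent variables for the same clique, and different cliques overlap. We choose a minimal clique $e$ that carries a hard factor, and show that for some vertex $v\in e$ this factor cannot be switched by a change confined to the cliques through $v$. The copies of the other vertices of $e$ are then shared by all gadgets, and only the copies of $v$ represent variables. A solution may treat the shared vertices in many ways, but the number of ways is bounded. This is enough for a reduction from approximate hypergraph colouring.

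\subsection{Secondary contribution}

Call a relation \emph{injective} if none of its tuples has a repeated entry.

\begin{theorem}\label{thm:product}
Let $\str A$ be a finite-signature first-order reduct, with injective relations, of a finitely bounded homogeneous structure with free amalgamation. Let $\str D$ be any structure in the signature of $\str A$. Then $\CSP(\str A\times\str D)$ is NP-hard or is decidable in polynomial time with one oracle call to $\CSP(\str D)$.
\end{theorem}

So the Bodirsky--Pinsker dichotomy holds for $\str A\times\str D$ whenever $\str D$ is a tractable template in the scope of the conjecture, whatever the reason for its tractability. We also show that every CGSNP sentence has a largest tractable duplication class. Finally, we treat templates that mix a free amalgamation structure with an arbitrary strong amalgamation structure.

We do not prove the Bodirsky--Pinsker conjecture, and our reduction does not handle GMSNP sentences whose patterns are not cliques. Section~\ref{sec:end} explains where the method stops.

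\subsection{Outline}

Section~\ref{sec:prelim} lists the results we use. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:promises} derives its consequences.

\subsection{Related work}

For finite-domain CSPs, classes of inputs closed under inverse homomorphisms were studied by Kolmogorov, Rol\'inek, and Takhanov~\cite{KRT}, by Takhanov~\cite{Takhanov}, and by Guzm\'an-Pro and Martin~\cite{GPM}. Viewing an input as a multi-sorted template is an idea of~\cite{KRT}, and pooling all algebras of bounded size follows~\cite{Takhanov}. Our \emph{walls} are a one-sort version of the cut-homotopies of~\cite{Cut}. The six-ary pattern in our gadget is that of Ol\v{s}\'ak~\cite{Olsak}, and its use with hypergraph colouring comes from Barto, Bul\'in, Krokhin, and Opr\v{s}al~\cite{BBKO}. What we add is the analysis of walls on a minimal clique and the gadget over shared vertices. These work in every arity and stay inside any duplication class.

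\section{Preliminaries}\label{sec:prelim}

\subsection{Structures}

All arities are positive, and $[n]=\{1,\dots,n\}$. We write $\str X[e]$ for the substructure of $\str X$ induced on $e$. The \emph{free amalgam} of two structures that agree on their intersection is their union. A homogeneous structure is \emph{finitely bounded} if its age is given by finitely many forbidden substructures, its \emph{bounds}, which we take to be minimal.

\subsection{Algebra and complexity}

An operation $s$ is \emph{Siggers} if $s(x,y,x,z,y,z)=s(y,x,z,x,z,y)$. For a tuple $\bar x$, let $\bar x^{(j)}$ be its $j$-fold cyclic shift. An operation $t$ of arity at least $2$ is \emph{cyclic} if $t(\bar x)=t(\bar x^{(1)})$.

\begin{theorem}[\cite{Bulatov,Zhuk}]\label{thm:BZ}
If a finite structure with finite signature has a Siggers polymorphism, then its CSP is in P.
\end{theorem}

\begin{theorem}[\cite{BJ,Siggers,BK}]\label{thm:taylor}
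For a finite idempotent algebra $\mathbf A$ the following are equivalent.
\begin{enumerate}
\item There is no subalgebra $S$ with a surjection $S\to\{0,1\}$ under which every operation acts as a projection.
\item $\mathbf A$ has a Siggers term.
\item $\mathbf A$ has a cyclic term.
\item $\mathbf A$ has a cyclic term of every prime arity $p>|A|$.
\end{enumerate}
\end{theorem}

We call such algebras \emph{Taylor}. A finite product of Taylor algebras of the same signature is Taylor. Indeed, if $p$-ary terms $t$ and $t'$ are cyclic on $\mathbf A$ and $\mathbf A'$ respectively, then $t'(t(\bar x^{(0)}),\dots,t(\bar x^{(p-1)}))$ is cyclic on both.

A hypergraph is \emph{$k$-colourable} if its vertices can be $k$-coloured with no monochromatic edge.

\begin{theorem}[Dinur, Regev, and Smyth~\cite{DRS}]\label{thm:DRS}
For every $k\ge2$, it is NP-hard to distinguish $2$-colourable $3$-uniform hypergraphs from those that are not $k$-colourable.
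\end{theorem}

\subsection{Structural Ramsey theory}

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}; see~\cite{HN}]\label{thm:NR}
Let $\mathcal K$ be a class of finite relational structures closed under isomorphisms, substructures, and free amalgams, and let $\mathcal K^<$ consist of their expansions by a linear order. For all $\str A,\str B\in\mathcal K^<$ and $q\in\mathbb N$ there is $\str W\in\mathcal K^<$ such that, for every $q$-colouring of the copies of $\str A$ in $\str W$, some copy of $\str B$ has all its copies of $\str A$ in one colour.
\end{theorem}

\section{The dichotomy}\label{sec:main}

Fix $\Phi$. Let $r\ge2$ bound the lengths of the tuples $\bar x_i$ and all arities in $\tau\cup\sigma$, and put $q=2^{|\sigma|r^r}$.

\subsection{Local systems}

A \emph{cell} of a finite $\tau$-structure $\str X$ is a clique with at most $r$ elements. For a cell $d$, let $D_0(d)$ be the set of $\sigma$-expansions of $\str X[d]$ in which every $\psi_i$ holds of every tuple. Then $|D_0(d)|\le q$. We write $a|_{d'}$ for the restriction of $a\in D_0(d)$ to a cell $d'\subseteq d$. Clearly, $\str X\models\Phi$ if and only if there are $a_d\in D_0(d)$ with $a_d|_{d'}=a_{d'}$ for all cells $d'\subseteq d$.

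We prune these sets in rounds. Let $D_{t+1}(d)$ consist of those $a\in D_t(d)$ such that
\begin{itemize}
\item $a|_{d'}\in D_t(d')$ for all cells $d'\subseteq d$, and
\item for every cell $d''\supseteq d$, some element of $D_t(d'')$ restricts to $a$.
\end{itemize}
The process stabilises after polynomially many rounds, say at $D=D_T$. No compatible family is lost, and all restriction maps $D(d)\to D(d')$ are surjective.

An $n$-ary \emph{polymorphism} of $D$ is a family of maps $f_d\colon D(d)^n\to D(d)$ that commutes with the restrictions. It is Siggers, or idempotent, if every $f_d$ is.

\subsection{The algorithm}

Let $\mathcal V$ be the variety generated by all algebras $([m];s)$ with $m\le q$ and $s$ a Siggers operation. There are finitely many of them, so the free algebra $F(U)$ of $\mathcal V$ over a finite set $U$ is finite. Every map $\pi\colon U\to U'$ extends to a homomorphism $F(\pi)\colon F(U)\to F(U')$.

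The algorithm $\mathsf A_\Phi$ computes $D$ and rejects if some $D(d)$ is empty. Otherwise it accepts if and only if there are $t_d\in F(D(d))$ such that, for all cells $d'\subseteq d$, the homomorphism induced by restriction sends $t_d$ to $t_{d'}$.

\begin{lemma}\label{lem:alg}
$\mathsf A_\Phi$ runs in polynomial time and accepts every model of $\Phi$. If it accepts $\str X$ and $D$ has a Siggers polymorphism, then $\str X\models\Phi$.
\end{lemma}

\begin{proof}
Identify each $D(d)$ with some $[m]$, and $F([m])$ with a subalgebra of $F([q])$. The graph of each $F(\pi)$, for $\pi\colon[m]\to[m']$, is a subalgebra of $F([q])^2$. So the final test is an instance of the CSP of a fixed finite structure with a Siggers polymorphism, and Theorem~\ref{thm:BZ} applies. A compatible family $(a_d)$ passes the test with $t_d=a_d$.

Suppose that $s$ is a Siggers polymorphism of $D$. Then each $(D(d);s_d)$ lies in $\mathcal V$, and the restrictions are homomorphisms. Let $\mathrm{ev}_d\colon F(D(d))\to D(d)$ be the homomorphism extending the identity. The maps $\mathrm{ev}_d$ commute with restriction, since they do so on generators. Hence $(\mathrm{ev}_d(t_d))$ is a compatible family.
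\end{proof}

By Lemma~\ref{lem:alg}, it remains to prove the following.

\begin{proposition}\label{prop:hard}
Let $\CC$ be a duplication class and $\str X\in\CC$. If all $D(d)$ are non-empty and $D$ has no Siggers polymorphism, then $\Phi$ is NP-hard on $\CC$.
\end{proposition}

For the rest of this section, $\CC$ and $\str X$ are fixed as in the proposition. Anything that depends only on them counts as a constant.

\subsection{Complexes}

A \emph{complex} is a finite graph $W$ with a homomorphism to the adjacency graph of $\str X$. The image of a vertex is its \emph{sort}. The \emph{cells} of $W$ are its non-empty cliques with at most $r$ vertices. Each cell $x$ is mapped bijectively onto a cell $\hat x$ of $\str X$, and we say that $x$ lies \emph{over} $\hat x$. A \emph{solution} of $W$ is a family $a_x\in D(\hat x)$ with $a_x|_{\hat y}=a_y$ for all cells $y\subseteq x$.

The next lemma is the only place where the promise is used.

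\begin{lemma}\label{lem:realise}
From a complex $W$ one can compute in polynomial time a structure $\str I\in\CC$ such that $\str I\models\Phi$ if and only if $W$ has a solution.
\end{lemma}

\begin{proof}
We proceed in three steps.

\smallskip\noindent\emph{Step 1: Blowing up $\str X$.}
By repeated use of (D3), for every $m$ there is $\str X_m\in\CC$ with domain $X\times[m]$ in which every set $\{(v,i_v):v\in X\}$ induces a copy of $\str X$ via the first projection. By Ramsey's theorem and (D1), we may assume that the truth of an atom $R((v_1,i_1),\dots,(v_l,i_l))$ depends only on $R$, on $v_1,\dots,v_l$, and on the order type of $(i_1,\dots,i_l)$. There are finitely many such rules. One of them therefore works for infinitely many $m$, and hence for all $m$ by (D1). With this rule fixed, $\str X_m$ is computable in time polynomial in $m$.

\smallskip\noindent\emph{Step 2: Enforcing the pruning.}
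Obtain $W'$ from $W$ as follows. For each cell $x$ and each cell $d\supsetneq\hat x$ of $\str X$, add new vertices that complete $x$ to a cell over $d$, and join them to nothing else. Every solution of $W$ extends to $W'$, because the restrictions of $D$ are surjective. Conversely, a compatible family on $W'$ with values in $D_t$ has values in $D_{t+1}$ on $W$. Let $W^{[t]}$ be the result of $t$ such extensions. For fixed $t$ it has polynomial size.

\smallskip\noindent\emph{Step 3: The structure.}
Number the vertices of $W^{[T+1]}$ by $[m]$, and identify the vertex $i$ of sort $v$ with $(v,i)$. Take the substructure of $\str X_m$ on these elements, and delete every $\gamma$-tuple whose entries do not form a cell of $W^{[T+1]}$. The result $\str I$ lies in $\CC$ by (D1) and (D2). For each cell $x$, the sort map is an isomorphism $\str I[x]\to\str X[\hat x]$.

Every cell of $\str I$ is a cell of $W^{[T+1]}$. So a solution of $W$, extended to $W^{[T+1]}$, shows that $\str I\models\Phi$.

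Conversely, every edge of $W^{[T]}$ is an adjacent pair of $\str I$. Indeed, its image lies in a $\gamma$-tuple of $\str X$, and the last extension supplies a cell over the entries of that tuple. So a witness for $\str I\models\Phi$ gives a compatible family on $W^{[T]}$ with values in $D_0$. By Step~2, it restricts to a solution of $W$.
\end{proof}

\subsection{The theorem of Ne\v{s}et\v{r}il and R\"odl}

In a complex, a cell is determined by its vertices. We also need objects without this restriction. A \emph{scheme} is a finite set $Z$ of \emph{nodes}. Each node $z$ lies over a cell $\hat z$ of $\str X$ and has, for each cell $d\subseteq\hat z$, a \emph{face} $z|_d\in Z$ over $d$. We require $z|_{\hat z}=z$ and $(z|_d)|_{d'}=z|_{d'}$. A \emph{solution} of $Z$ is a family $\beta(z)\in D(\hat z)$ with $\beta(z|_d)=\beta(z)|_d$.

A \emph{$Z$-labelled complex} is a complex in which each cell $x$ has a label $\lambda(x)\in Z$ over $\hat x$, with $\lambda(y)=\lambda(x)|_{\hat y}$ for all cells $y\subseteq x$.

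\begin{lemma}\label{lem:ramsey}
For every scheme $Z$ there is a $Z$-labelled complex $W$ with the following property. For every solution $a$ of $W$ there is a solution $\beta$ of $Z$ such that each node $z$ is the label of some cell $x$ with $a_x=\beta(z)$.
\end{lemma}

\begin{proof}
Fix a linear order on $X$. View a $Z$-labelled complex as a relational structure with one relation for each node $z$, which lists the cells labelled $z$ in the order of their sorts. The resulting class is closed under substructures. It is closed under free amalgams, since every clique of a free amalgam lies in one of its two sides.

Let $\str A_z$ be the clique on $\hat z$, labelled by the faces of $z$ and ordered as in $X$. Let $\str B$ be the disjoint union of all $\str A_z$, with any order extending theirs. Apply Theorem~\ref{thm:NR} once for each node. This gives $W$ such that, for every solution $a$, there is a copy of $\str B$ in which all cells labelled $z$ have the same value $\beta(z)$, for every $z$. That copy contains a copy of $\str A_z$ with all its faces, so $\beta(z|_d)=\beta(z)|_d$.
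\end{proof}

\subsection{A minimal hard cell}

Choose a unary polymorphism $\rho$ of $D$ for which $\sum_d|\rho_d(D(d))|$ is least. After passing to a power, $\rho\circ\rho=\rho$. Put $C(d)=\rho_d(D(d))$. The system $C$ is closed under restriction. By minimality, each unary polymorphism of $C$ is bijective on every $C(d)$, so its inverse is a polymorphism too.

The idempotent polymorphisms of $C$ make the sets $C(d)$ into algebras of a common signature. If all of these were Taylor, their product would have a Siggers term. Precomposing it with $\rho$ would give a Siggers polymorphism of $D$. Hence we can fix a cell $e$, minimal under inclusion, such that $C(e)$ is not Taylor.

Call a tuple in $C(d)^n$ \emph{admissible} if its entries have the same restriction to every cell $d'\subseteq d$ with $d'\subsetneq e$. Restrictions of admissible tuples are admissible. An $n$-ary \emph{relative polymorphism} is a family $f$ of maps $f_d$, from the admissible tuples in $C(d)^n$ to $C(d)$, that is idempotent and commutes with the restrictions. Relative polymorphisms include the projections and are closed under composition.

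Partition $C(e)$ into \emph{fibres}, putting two elements in the same fibre if they agree on every cell $d\subsetneq e$. By idempotence, the relative polymorphisms preserve each fibre. They thus make the fibres into idempotent algebras of a common signature.

\begin{lemma}\label{lem:fibre}
Some fibre is not Taylor.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $p$ be a large prime. Then some $p$-ary relative polymorphism $g$ is cyclic on every fibre. By the minimality of $e$, some $p$-ary idempotent polymorphism $t$ of $C$ is cyclic on $C(d)$ for all $d\subsetneq e$.

For every cell $d$ and every $\bar a\in C(d)^p$, the tuple $(t(\bar a^{(0)}),\dots,t(\bar a^{(p-1)}))$ is admissible. Therefore
\[
\bar a\;\mapsto\; g\bigl(t(\bar a^{(0)}),\dots,t(\bar a^{(p-1)})\bigr)
\]
is an idempotent polymorphism of $C$. It is cyclic on $C(e)$, because there the arguments of $g$ lie in one fibre and a shift of $\bar a$ shifts them. This contradicts the choice of $e$.
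\end{proof}

By Theorem~\ref{thm:taylor}, we can fix a subset $S$ of a fibre and a surjection $\varphi\colon S\to\{0,1\}$ with the following property. Every $n$-ary relative polymorphism $f$ preserves $S$ and has a unique \emph{phase} $\xi(f)\in[n]$ such that
\[
\varphi(f_e(a_1,\dots,a_n))=\varphi(a_{\xi(f)})\qquad\text{for all }a_1,\dots,a_n\in S.
\]
The phase depends only on $f_e$. For $\pi\colon[n]\to[m]$, write $\bar b\circ\pi=(b_{\pi(1)},\dots,b_{\pi(n)})$ and $f^\pi(\bar b)=f(\bar b\circ\pi)$. Then $\xi(f^\pi)=\pi(\xi(f))$.

\subsection{Walls}

A \emph{wall at $v\in e$} is a pair $(f,g)$ of binary relative polymorphisms that agree on all cells not containing $v$ and satisfy $\xi(f)=1$ and $\xi(g)=2$.

\begin{lemma}\label{lem:wall}
Some $v\in e$ has no wall.
\end{lemma}

\begin{proof}
Suppose that every $v\in e$ has a wall $(f^v,g^v)$. Let $Z$ be the scheme with nodes $(d,\bar b)$, where $\bar b\in C(d)^2$ is admissible, and with faces given by restriction. Take $W$ from Lemma~\ref{lem:ramsey}. Let $E$ be the set of cells of $W$ whose label is $(e,\bar b)$ with $\bar b\in S^2$.

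Call a solution $c$ of $W$ \emph{good} if it has values in $C$, if $c_x=b$ whenever $\lambda(x)=(\hat x,(b,b))$, and if $c_x\in S$ for all $x\in E$. The two coordinates of the labels are good solutions $a^1$ and $a^2$. Every cell over a proper subset of $e$ has a label of the form $(d,(b,b))$. So any two good solutions form an admissible pair at every cell.

\begin{claim}\label{cl:switch}
Let $c,c'$ be good and $x_0\in E$. Then there is a good $c''$ with $\varphi(c''_{x_0})=\varphi(c'_{x_0})$ and $\varphi(c''_x)=\varphi(c_x)$ for all other $x\in E$.
\end{claim}

\begin{proof}[Proof of the claim]
For a vertex $w$ of sort $v\in e$, define
\[
[c,c']_w(x)=\begin{cases} g^v(c_x,c'_x)&\text{if }w\in x,\\ f^v(c_x,c'_x)&\text{otherwise.}\end{cases}
\]
This is a solution. The only case to check is $y\subseteq x$ with $w\in x\setminus y$. Then $y$ has no vertex of sort $v$, so $f^v$ and $g^v$ agree over $\hat y$. The solution is good, because $f^v$ and $g^v$ are idempotent and preserve $S$. On $E$, it has the $\varphi$-value of $c'$ at the cells containing $w$, and that of $c$ at the others.

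Let $x_0=\{w_1,\dots,w_l\}$. Put $c^0=c'$ and $c^i=[c,c^{i-1}]_{w_i}$. Since $x_0$ is the only cell in $E$ that contains all the $w_i$, the solution $c''=c^l$ is as required.
\end{proof}

Start from $a^1$, and apply Claim~\ref{cl:switch} with $c'=a^2$ at each $x\in E$ with $\varphi(a^2_x)=0$. This gives a good solution $c$ with
\[
\varphi(c_x)=\min\bigl(\varphi(a^1_x),\varphi(a^2_x)\bigr)\qquad\text{for all }x\in E.
\]
Let $\beta$ be the solution of $Z$ that Lemma~\ref{lem:ramsey} provides for $c$. Each value $\beta(z)$ is the value of $c$ at a cell labelled $z$. So $\beta$ is a binary relative polymorphism that acts under $\varphi$ as the minimum on $\{0,1\}$. This is not a projection, a contradiction.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Fix $v\in e$ without a wall. Then two binary relative polymorphisms that agree on all cells not containing $v$ have the same phase. Choose $\pi_1,\pi_2,\pi_3\colon[6]\to[2]$ such that $j\mapsto(\pi_1(j),\pi_2(j),\pi_3(j))$ is a bijection onto the six non-constant triples.

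\smallskip\noindent\emph{Step 1: An unsatisfiable scheme.}
Let $Z$ have the following nodes over each cell $d$. We call the first entry of a node its \emph{index}.
\begin{itemize}
\item $(0,d,\bar a)$, for admissible $\bar a\in C(d)^6$.
\item $(i,d,\bar b)$, for $i\in[3]$ and admissible $\bar b\in C(d)^2$, if $v\in d$ and $d\not\subseteq e$.
\item $(*,d,\bar b)$, for admissible $\bar b\in C(d)^2$, if $v\in d$ and $d\subseteq e$.
\end{itemize}
The face of $(0,d,\bar a)$ over $d'$ is $(0,d',\bar a|_{d'})$. The face of $(i,d,\bar b)$ over $d'$ is
\[
\begin{cases}
(0,d',\bar b|_{d'}\circ\pi_i)&\text{if }v\notin d',\\
(i,d',\bar b|_{d'})&\text{if }v\in d'\text{ and }d'\not\subseteq e,\\
(*,d',\bar b|_{d'})&\text{if }v\in d'\text{ and }d'\subseteq e.
\end{cases}
\]
The faces of $(*,d,\bar b)$ are given by the same rule with any $i$. The choice of $i$ does not matter: if $v\notin d'\subseteq e$, then $b_1|_{d'}=b_2|_{d'}$ by admissibility. For the same reason, the faces compose correctly.

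\begin{claim}\label{cl:unsat}
$Z$ has no solution.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\beta$ be a solution. After applying $\rho$, we may assume that it has values in $C$. Put $g_d(\bar a)=\beta(0,d,\bar a)$ and, for $i\in[3]$,
\[
h^i_d(\bar b)=\begin{cases} g_d(\bar b\circ\pi_i)&\text{if }v\notin d,\\ \beta(i,d,\bar b)&\text{if }v\in d\text{ and }d\not\subseteq e,\\ \beta(*,d,\bar b)&\text{if }v\in d\text{ and }d\subseteq e.\end{cases}
\]
The families $g$ and $h^i$ commute with the restrictions. So $\alpha(a)=g(a,\dots,a)$ and $\alpha^i(a)=h^i(a,a)$ are unary polymorphisms of $C$, and are therefore invertible. Hence $\tilde g=\alpha^{-1}\circ g$ and $\tilde h^i=(\alpha^i)^{-1}\circ h^i$ are relative polymorphisms.

On the cells not containing $v$ we have $\alpha^i=\alpha$, so $\tilde h^i$ agrees with $\tilde g^{\pi_i}$ there. As $v$ has no wall, $\xi(\tilde h^i)=\pi_i(\xi(\tilde g))$. On the other hand, $h^i_e$ does not depend on $i$, so neither does $\tilde h^i_e$, nor its phase. Thus $\pi_1$, $\pi_2$, and $\pi_3$ agree at $\xi(\tilde g)$, which contradicts their choice.
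\end{proof}

Take $W$ for this scheme from Lemma~\ref{lem:ramsey}. By Claim~\ref{cl:unsat}, $W$ has no solution. Split its vertices into three kinds:
\begin{itemize}
\item \emph{hubs}, whose sort lies in $e\setminus\{v\}$;
\item \emph{terminals}, which have sort $v$ and index $*$;
\item \emph{inner} vertices, which are all the others.
\end{itemize}
The definition of the faces gives the following facts.
\begin{enumerate}
\item[(a)] A cell without a terminal has index $0$. If it consists of hubs, then its six-tuple is constant.
\item[(b)] A cell that consists of a terminal and any number of hubs has index $*$.
\item[(c)] A cell with a terminal $t$ and an inner vertex $w$ has an index $i\in[3]$, and the edge $\{t,w\}$ has the same index.
\end{enumerate}
For (c), note that $w$ is not a hub and is adjacent to a vertex of sort $v$, so its sort lies outside $e$.

\smallskip\noindent\emph{Step 2: The reduction.}
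Let $\Gamma$ be a $3$-uniform hypergraph, and list each of its edges as a triple $c=(c_1,c_2,c_3)$. The complex $W_\Gamma$ has the following vertices:
\begin{itemize}
\item one copy of each hub;
\item a copy $(t,u)$ of each terminal $t$ for each vertex $u$ of $\Gamma$;
\item a copy $(w,c)$ of each inner vertex $w$ for each edge $c$ of $\Gamma$.
\end{itemize}
Two of these vertices are adjacent if their originals are adjacent in $W$ and one of the following holds:
\begin{itemize}
\item one of them is a hub;
\item they are $(w,c)$ and $(w',c)$ for the same $c$;
\item they are $(t,c_i)$ and $(w,c)$, where $i$ is the index of $\{t,w\}$.
\end{itemize}
The projection $W_\Gamma\to W$ is a graph homomorphism. Through it, $W_\Gamma$ becomes a $Z$-labelled complex. It is computable in polynomial time.

\smallskip\noindent\emph{Step 3: Completeness.}
Let $\chi$ be a colouring of $\Gamma$ by $[2]$ with no monochromatic edge. For each edge $c$, choose $j(c)\in[6]$ with $\pi_i(j(c))=\chi(c_i)$ for all $i\in[3]$. Assign values to the cells $x$ of $W_\Gamma$ as follows.
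\begin{itemize}
\item If $x$ contains some $(t,u)$, its label carries a pair $\bar b$. Assign $b_{\chi(u)}$.
\item If $x$ contains no terminal but contains some $(w,c)$, then $c$ is unique and the label carries a six-tuple $\bar a$. Assign $a_{j(c)}$.
\item If $x$ consists of hubs, assign the constant entry of its six-tuple.
\end{itemize}
We check compatibility for $y\subseteq x$. It is immediate if $x$ and $y$ fall under the same case. If $y$ consists of hubs, then all entries of the tuple of $x$ restrict to the value of $y$.

In the remaining case, $x$ contains some $(t,u)$, while $y$ contains no terminal and contains some $(w,c)$. By (c), the cell $x$ has an index $i\in[3]$, and $u=c_i$ by the definition of adjacency. The tuple of $y$ is $\bar b|_{\hat y}\circ\pi_i$. Its $j(c)$-th entry is $b_{\chi(c_i)}|_{\hat y}$, as required. So $W_\Gamma$ has a solution.

\smallskip\noindent\emph{Step 4: Soundness.}
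Let $P$ be the subgraph of $W$ induced on the hubs and terminals. Let $N$ be its number of cells, and put $k=\max(2,q^N)$. This number does not depend on $\Gamma$. Each vertex $u$ of $\Gamma$ gives a copy $P_u$ of $P$ in $W_\Gamma$.

Suppose that $W_\Gamma$ has a solution $a$. Colour each vertex $u$ of $\Gamma$ by the restriction of $a$ to $P_u$, read as a solution of $P$. This uses at most $k$ colours. Assume that some edge $c$ is monochromatic.

We lift each cell $x$ of $W$ to $W_\Gamma$. Hubs are kept, and each inner vertex $w$ is replaced by $(w,c)$. A terminal $t$ is replaced by $(t,c_i)$, where $i$ is the index of $x$ if that index lies in $[3]$, and $i$ is arbitrary if the index is $*$. By (c), the lift is a cell. Give $x$ the value of $a$ at its lift. For cells of index $*$, this value does not depend on $i$, because $c$ is monochromatic.

Every face of a lift of $x$ is a lift of the corresponding face of $x$. So these values form a solution of $W$, which is impossible. Hence $\Gamma$ is $k$-colourable.

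\smallskip
We have shown that $W_\Gamma$ has a solution if $\Gamma$ is $2$-colourable, and has none if $\Gamma$ is not $k$-colourable. Lemma~\ref{lem:realise} and Theorem~\ref{thm:DRS} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time and item~(1) are in Lemma~\ref{lem:alg}. Suppose that $\mathsf A_\Phi$ accepts $\str X$ and $\str X\not\models\Phi$. Then all $D(d)$ are non-empty and, by Lemma~\ref{lem:alg}, $D$ has no Siggers polymorphism. Proposition~\ref{prop:hard} gives item~(2).
\end{proof}

\section{A closer look at promises}\label{sec:promises}

\subsection{The largest tractable promise}

Call $\str X$ \emph{hard for $\Phi$} if its sets $D(d)$ are all non-empty and $D$ has no Siggers polymorphism.

\begin{corollary}
A CGSNP sentence $\Phi$ is NP-hard on a duplication class that contains a structure hard for $\Phi$, and is in P on every other duplication class. Moreover, there is a duplication class $\mathcal T_\Phi$ such that $\Phi$ is in P on $\mathcal T_\Phi$ and NP-hard on every duplication class not contained in $\mathcal T_\Phi$.
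\end{corollary}

\begin{proof}
The first statement combines Proposition~\ref{prop:hard} and Lemma~\ref{lem:alg}. Unions of duplication classes are duplication classes. So we can take for $\mathcal T_\Phi$ the union of all those that contain no structure hard for $\Phi$.
\end{proof}

In particular, unless $\mathrm P=\mathrm{NP}$, tractability is preserved by arbitrary unions of duplication classes, and one polynomial time bound serves all of them.

\subsection{Free amalgamation over an arbitrary base}

Let $\str B_0$ be a countable homogeneous structure with strong amalgamation in a finite relational signature $\tau_0$. Let $\str F$ be a finitely bounded homogeneous structure with free amalgamation in a disjoint signature $\sigma$. Their \emph{superposition} $\str B$ is the Fra\"iss\'e limit of the finite structures whose two reducts embed into $\str B_0$ and $\str F$.

Let $\str A$ be a first-order reduct of $\str B$ with finite signature $\gamma$ and injective relations. These relations may mix $\tau_0$ and $\sigma$ arbitrarily. Put $\tau=\tau_0\cup\gamma$, and let $\CC_0$ be the duplication class of finite $\tau$-structures whose $\tau_0$-reduct embeds into $\str B_0$. For $\str X\in\CC_0$, a \emph{completion} is a map $X\to B$ that is a $\tau_0$-embedding and a $\gamma$-homomorphism to $\str A$.

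\begin{lemma}\label{lem:define}
There is a CGSNP sentence $\Phi$ such that the following are equivalent for $\str X\in\CC_0$.
\begin{enumerate}
\item $\str X$ has a completion.
\item Some $\gamma$-homomorphism $\str X\to\str A$ is a $\tau_0$-embedding on each clique.
\item $\str X\models\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $R\in\gamma$ has a quantifier-free definition $\phi_R$ in $\str B$. The sentence $\Phi$ guesses the relations in $\sigma$. It requires that $R(\bar x)$ implies $\phi_R(\bar x)$, and that no clique induces a bound of $\str F$. Clearly (1) implies (2). Pulling back the $\sigma$-relations shows that (2) implies (3).

Assume (3), and delete from a witness all $\sigma$-tuples whose entries do not form a clique. Any two elements of a bound of $\str F$ occur in a common tuple, since otherwise the bound would be a free amalgam of proper substructures. A remaining copy of a bound would thus be a clique, and cliques were not changed. So the expansion embeds into $\str B$, and the embedding is a completion.
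\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $\tau_0=\emptyset$. Homomorphisms to $\str A$ are injective on cliques, so Lemma~\ref{lem:define} gives a sentence $\Phi$ that defines $\CSP(\str A)$. Now $\CSP(\str A\times\str D)=\CSP(\str A)\cap\CSP(\str D)$. Apply Corollary~\ref{cor:dich} to the duplication class $\CSP(\str D)$. If $\Phi$ is NP-hard on this class, then the same reduction shows that the intersection is NP-hard. Otherwise, ask the oracle whether the input lies in $\CSP(\str D)$, and if so, decide $\Phi$ in polynomial time.
\end{proof}

\begin{corollary}\label{cor:base}
The existence of a completion is in P or NP-hard on $\CC_0$. Suppose in addition that the relations of $\str A$ include every orbit of injective tuples of $\str B_0$ whose length is at most the maximal arity $m$ in $\tau_0$. Then $\CSP(\str A)$ is NP-hard, or the existence of a completion is in P on $\CC_0$.
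\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:define} and Corollary~\ref{cor:dich}. For the second, we reduce the completion problem to $\CSP(\str A)$. Given $\str X\in\CC_0$, add to its $\gamma$-reduct, for every clique with at most $m$ elements, the constraint that names the orbit of this clique in $\str B_0$. A completion satisfies these constraints. Conversely, a homomorphism that satisfies them is as in Lemma~\ref{lem:define}(2).
\end{proof}

So for such templates, unless the CSP is NP-hard, the only task that can be difficult is to find the $\str B_0$-part of a solution. This holds even when $\str B_0$ has no precompact Ramsey expansion.

\section{Conclusion and outlook}\label{sec:end}

We proved that clique-guarded colouring has a P versus NP-hard dichotomy on every duplication class. One algorithm covers all tractable cases, and every hard case is witnessed by a single finite structure. Ramsey theory is applied only to auxiliary complexes over that structure, which is why the promise needs no Ramsey property.

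The method stops at two points. First, two hubs can have common neighbours in the gadgets of different variables. This creates no new clique, but it does create short cycles, and these could match a forbidden pattern that is not a clique. We therefore ask whether Corollary~\ref{cor:dich} holds for all GMSNP sentences on all classes closed under inverse homomorphisms.

Second, the structure described by the promise is part of the input. When the solver must choose it, as with the order in a temporal CSP, Corollary~\ref{cor:base} removes the freely amalgamated part from the search but does not say how to find the rest. A proof of the Bodirsky--Pinsker conjecture would have to supply that step.

\end{document}
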